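\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\def\A{\mathcal A}\def\C{\mathcal C}\def\D{\mathcal D}
\def\K{\mathcal K}\def\LL{\mathcal L}\def\N{\mathcal N}
\def\OO{\mathcal O}\def\St{\mathcal S}\def\V{\mathcal V}\def\W{\mathcal W}
\def\Int{\operatorname{Int}}\def\rk{\operatorname{rk}}

\begin{document}

\title{Weak Separation from Two Sets: A Criterion for Purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_{I,J}$ consist of the $m$-element subsets of $[n]$ that are weakly separated from two given sets $I$ and $J$. Farber and Galashin proved that this domain is pure when the pair $I,J$ is balanced. We decide purity for every pair. It is equivalent to three explicit families of inequalities on the runs of $I\setminus J$ and $J\setminus I$ around the circle. For every pure $\A_{I,J}$ we compute the rank and the number of mutation classes. One step beyond the inequalities, maximal collections of linear and of quadratic size can coexist. We also extend the criterion to sets of different sizes.
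\end{abstract}

\maketitle

\section{Introduction}

Weak separation is the combinatorial condition under which two quantum flag minors quasicommute. It was isolated by Leclerc and Zelevinsky \cite{LZ}, who conjectured that a weakly separated collection which cannot be enlarged has the largest possible size. This conjecture and its Grassmannian version \cite{Scott} were proved in \cite{DKK10} and \cite{OPS}. The same \emph{purity} was later established inside and outside cyclic patterns \cite{DKK13,DKK17}, for symmetric collections \cite{Karpman}, and for classes of oriented matroids \cite{GP}.

Maximal weakly separated collections of $m$-element sets are the clusters of the Grassmannian that consist of Pl\"ucker coordinates. Farber and Galashin \cite{FG} asked how much such a cluster containing $I$ can share with one containing $J$. The shared part is a weakly separated collection in the domain $\A_{I,J}$ of sets weakly separated from both $I$ and $J$. Their main theorem says that $\A_{I,J}$ is pure if the pair is \emph{balanced}. They remark that the theorem can fail otherwise. For unbalanced pairs they bound the largest size of a collection, and they find it for complementary pairs with four runs. We know of no later publication that extends their purity theorem.

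Here we find all pairs for which $\A_{I,J}$ is pure. The answer has two features that are absent in the balanced case. The rank acquires an extra term, and purity depends on the positions of the elements on which $I$ and $J$ agree.

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:main} contains the statements. Section~\ref{sec:back} recalls what we need about Grassmann necklaces. In Sections~\ref{sec:elements} and~\ref{sec:order} we describe the members of $\A_{I,J}$ and attach an order to a collection of them. The criterion is shown to be sufficient in Section~\ref{sec:suff} and necessary in Section~\ref{sec:nec}. Section~\ref{sec:mut} counts mutation classes, and Section~\ref{sec:LZ} treats sets of different sizes.

\section{Preliminaries}\label{sec:prelim}

Place $[n]$ clockwise on a circle. An \emph{arc} is a possibly empty cyclic interval. We abbreviate $S\cup\{a,b\}$ to $Sab$. Two sets $X,Y\in\binom{[n]}m$ \emph{cross} if there are cyclically ordered $a,b,c,d$ with $a,c\in X\setminus Y$ and $b,d\in Y\setminus X$. Otherwise they are \emph{weakly separated}, written $X\parallel Y$. Equivalently, the circle splits into an arc on which $X\subset Y$ and an arc on which $Y\subset X$. We also write $\parallel$ for collections, meaning that the relation holds for all their members.

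A \emph{maximal collection} in a domain $\D\subset\binom{[n]}m$ is a pairwise weakly separated subcollection that is maximal by inclusion. The domain is \emph{pure} if all of these have the same size, its \emph{rank} $\rk\D$. If $a,b,c,d\notin S$ are cyclically ordered and a collection contains $Sab,Sbc,Scd,Sda$ and $Sac$, then replacing $Sac$ by $Sbd$ is a \emph{square move}.

\begin{thm}[\cite{Scott,DKK10,OPS}]\label{thm:top}
The domain $\binom{[n]}m$ is pure of rank $m(n-m)+1$. Square moves take its maximal collections to maximal collections.
\end{thm}

For $I,J\in\binom{[n]}m$ let
\[\A=\A_{I,J}=\Big\{R\in\tbinom{[n]}m : R\parallel I\text{ and }R\parallel J\Big\}.\]
If $I\parallel J$, then every maximal collection in $\A$ contains $I$ and $J$, so $\A$ is pure of rank $m(n-m)+1$. \emph{From now on $I$ and $J$ cross.} Put
\[D=I\mathbin{\triangle}J,\qquad F=I\cap J,\qquad E=[n]\setminus(I\cup J),\qquad |D|=2k.\]
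The elements of $E\cup F$ are called \emph{neutral}. In the cyclic order on $D$, the maximal runs of $I\setminus J$ and of $J\setminus I$ are the \emph{blocks} $P_1,\dots,P_{2u}$. Two blocks are \emph{adjacent} if they are cyclically consecutive, and \emph{opposite} if one lies in $I$ and the other in $J$. The size of a block is denoted by the corresponding lower case letter. There are at least four blocks, and each has size less than $k$. The symbol $<$ denotes the clockwise order within a block or an arc, and \emph{final segment} refers to this order.

The pair $I,J$ is \emph{balanced} if $p_i+p_j<k$ for all $i\ne j$.

\begin{thm}[{\cite[Theorems 3.2 and 3.8]{FG}}]\label{thm:FG}
For a balanced pair, $\A_{I,J}$ is pure of rank $m(n-m)-k^2+2k+\sum_i\binom{p_i}2$.
\end{thm}

\section{Main results}\label{sec:main}

Let $Q$ be the block following $P$ clockwise, and let $v$ be a neutral element on the arc from the first element of $P$ to the last element of $Q$. We write $P_{<v}$ for the part of $P$ before $v$ on this arc, and $Q_{>v}$ for the part of $Q$ after $v$.

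\begin{dfn}
The pair $I,J$ is \emph{admissible} if
\begin{itemize}
\item[(C1)] $p+q\le k$ for all distinct non-adjacent blocks $P,Q$;
\item[(C2)] $2p+q\le 2k+1$ for all adjacent blocks $P,Q$, taken in either order;
\item[(C3)] $|P_{<v}|+|Q_{>v}|\le k$ for all $P,Q,v$ as above.
\end{itemize}
A pair of opposite non-adjacent blocks with $p+q=k$ is \emph{tight}. The number of tight pairs is denoted by $h$.
\end{dfn}

\begin{thm}\label{thm:main}
The domain $\A_{I,J}$ is pure if and only if the pair $I,J$ is admissible. In that case its rank is
\begin{equation}\label{eq:rank}
m(n-m)-k^2+2k+\sum_{i=1}^{2u}\binom{p_i}2+h .
\end{equation}
\end{thm}

Balanced pairs are admissible and have $h=0$, so Theorem~\ref{thm:FG} is a special case. For complementary sets, (C3) is vacuous.

\begin{example}
No pair with four blocks is balanced, but every pair whose blocks have size at most $k/2$ is admissible. The complementary pair with block sizes $(k-1,k-1,1,1)$ gives a pure domain exactly when $k\le4$. The one with block sizes $(2,1,1,2,1,1)$ has $h=1$ and gives a pure domain of rank $11$.

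The pair $I=\{1,2,3,6\}$, $J=\{3,4,5,7\}$ in $\binom{[7]}4$ violates only (C3), at $v=3$. Its domain is not pure, and becomes pure once $3$ is deleted. So block sizes alone do not decide purity.
\end{example}

In the pure case we can also say how the maximal collections are related. A \emph{flip} passes from one maximal collection in $\A$ to another by exchanging a single set.

\begin{thm}\label{thm:mut}
For an admissible pair, the maximal collections in $\A_{I,J}$ form exactly $2^h\prod_i p_i!$ classes under square moves within $\A_{I,J}$. Any two maximal collections are connected by flips.
\end{thm}

The next statement shows that exceeding (C1) by one can have a large effect.

\begin{prop}\label{prop:abrupt}
Let $p\ge3$ be odd and $k=2p-1$. Consider the complementary pair with block sizes $(p,1,\dots,1,p,1,\dots,1)$, where each string of ones has length $p-1$. Then $\A_{I,J}$ has a maximal collection of size $3k+1$, and one of size at least $2k+(k^2-1)/4$.
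\end{prop}

Finally, Theorem~\ref{thm:LZ} gives the criterion for arbitrary $I,J\subset[n]$ in the original setting of \cite{LZ}. We do not determine all the sizes of maximal collections in the non-pure case.

\begin{remark}
Several ingredients come from \cite{FG}: comparing two separating chords, choosing a chain of subsets in each block, and counting the sets inside the resulting cyclic pattern. The chains go back to \cite[Corollary 3.4]{LZ}, and tight pairs already contribute to the lower bound in \cite[Theorem 10.3]{FG}. The main new steps are Lemma~\ref{lem:conflict}, which shows what can prevent the chains from existing, and the three obstructions of Section~\ref{sec:nec}.
\end{remark}

\section{Further notation and background}\label{sec:back}

\subsection{Grassmann necklaces}
Write $X\ll_t Y$ if $X\setminus Y$ entirely precedes $Y\setminus X$ in the order $t,t+1,\dots,t-1$. A \emph{Grassmann necklace} is a cyclic sequence $\N=(N_1,\dots,N_n)$ in $\binom{[n]}m$ such that $N_{t+1}=(N_t\setminus\{t\})\cup\{\pi(t)\}$ if $t\in N_t$, and $N_{t+1}=N_t$, $\pi(t)=t$ otherwise. Its \emph{interior} is
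\[\Int\N=\{X: N_t\ll_t X\text{ for all }t\}.\]
It consists of the members of the positroid of $\N$ that are weakly separated from $\N$, and it contains $\N$. An \emph{alignment} is a pair $\{i,j\}$ with $i,\pi(i),\pi(j),j$ distinct and cyclically ordered.

\begin{thm}\label{thm:necklace}
Let $\N$ be a Grassmann necklace.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 4.7]{OPS}} The domain $\Int\N$ is pure, and its maximal collections are connected by square moves. If $\pi$ has no fixed points, the rank is $m(n-m)+1$ minus the number of alignments.
\item[(b)] {\rm\cite[Theorem 3]{DKK13}} If $X\parallel\N$ and $X\notin\Int\N$, then $X\parallel\Int\N$.
\end{enumerate}
\end{thm}

Part (b), including for necklaces with consecutive repetitions, is also a case of the theorem on cyclic patterns in \cite{DKK17}; see \cite[Theorem 4.7 and Remark 4.9]{FG}.

\begin{lemma}\label{lem:restrict}
Let $\LL=\Int\N$ and $I,J\in\LL\subset\D$. There is a collection $\OO\subset\D\setminus\LL$ with $\OO\parallel\LL$ such that $\W\cup\OO$ is maximal in $\A\cap\D$ for every maximal $\W$ in $\A\cap\LL$. In particular, if $\A\cap\D$ is pure, then so is $\A\cap\LL$. For $\D=\binom{[n]}m$ we have $|\OO|=m(n-m)+1-\rk\LL$.
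\end{lemma}

\begin{proof}
Let $\OO$ be a maximal collection in $\{X\in\D\setminus\LL:X\parallel\N\}$. Then $\OO\parallel\LL$ by Theorem~\ref{thm:necklace}(b), so $\OO\subset\A$. Since $\N\parallel\LL$, we have $\N\subset\W$. Hence a member of $\A\cap\D$ weakly separated from $\W\cup\OO$ belongs to $\W$ if it is in $\LL$, and to $\OO$ otherwise. The same argument without $\A$ gives the size of $\OO$.
\end{proof}

\subsection{Domains attached to orders}
Let $D\subset H\subset[n]$ and $m'=m-|F\setminus H|$. Partition the cyclically ordered set $H$ into arcs of size at most $\min(m',|H|-m')$, and choose a linear order $\prec$ on each arc. Let $\LL_\prec$ consist of the sets $X\in\binom{[n]}m$ with $X\setminus H=F\setminus H$ such that, within each arc,
\begin{equation}\label{eq:impl}
a<b,\quad b\prec a,\quad a\in X\qquad\Longrightarrow\qquad b\in X .
\end{equation}
If $\prec$ is the \emph{reverse} of $<$ on an arc, this says that $X$ meets the arc in a final segment. The next lemma is an instance of \cite[Proposition 1]{DKK13}.

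\begin{lemma}\label{lem:L}
The domain $\LL_\prec$ is the interior of a Grassmann necklace. If $H=[n]$, its rank is $m(n-m)+1-\#\{(a,b):a<b,\ b\prec a\}$.
\end{lemma}

\begin{proof}
First let $H=[n]$. The arc $G$ containing $t+m$ does not contain $t$. Obtain $N_t$ from $[t,t+m-1]$ by replacing its part in $G$ with the $\prec$-initial segment of $G$ of the same size. This is a necklace with $\pi(t)=w(t+m)$, where $w$ sends the $j$th element of each arc under $<$ to its $j$th element under $\prec$. The alignments correspond to the inversions of $w$. The relation $N_t\ll_tX$ fails exactly when there are $a<b$ in $G$ with $a\in X\setminus N_t$ and $b\in N_t\setminus X$. Every proper $\prec$-initial segment of every arc occurs for some $t$, so $\Int\N=\LL_\prec$.

In general, take this necklace on $H$, add $F\setminus H$ to each term, and put $N_t=N_{t+1}$ for $t\notin H$. For such $t$, the relations $N_t\ll_tX$ and $N_{t+1}\ll_{t+1}X$ force $X$ to agree with $N_t$ at $t$.
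\end{proof}

A set $X\in\binom{[n]}m$ is \emph{plain} if $F\subset X\subset I\cup J$. Its \emph{profile} is the vector $(|X\cap P_i|)_i$. A \emph{block order} $\prec$ is a choice of a linear order on each block. Let $\K_\prec$ be the domain of plain sets that meet each block in a $\prec$-initial segment. It contains $I$ and $J$.

\begin{lemma}\label{lem:K}
The domain $\K_\prec$ is pure of rank $k^2+1-\sum_i\binom{p_i}2$. If $\V$ is maximal in $\K_\prec$ and $\C\supset\V$ is maximal in $\binom{[n]}m$, then $\C\setminus\V$ is disjoint from $\K_\prec$ and weakly separated from it.
\end{lemma}

\begin{proof}
The members of $\K_\prec$ correspond bijectively to their profiles. Two of them meet every block in nested sets, so they cross exactly when the difference of their profiles has at least four cyclic sign changes. Thus a square move in $\K_\prec$ involves four different blocks and is also described by profiles alone. Neither notion depends on $\prec$ or on the neutral elements.

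When there are no neutral elements and $\prec$ is the reverse order, $\K_\prec=\LL_\prec$. Lemma~\ref{lem:L} and Theorem~\ref{thm:necklace}(a) therefore give the rank, and show that the maximal collections in $\K_\prec$ are connected by square moves.

Disjointness follows from the maximality of $\V$. Given $X\in\K_\prec$, transform $\V$ by square moves into a collection containing $X$. The same moves can be performed in $\C$, and they leave $\C\setminus\V$ untouched. So $X\parallel\C\setminus\V$ by Theorem~\ref{thm:top}.
\end{proof}

\section{The members of $\A_{I,J}$}\label{sec:elements}

For $R\in\binom{[n]}m$ put $R^+=R\setminus F$ and $R^-=(I\cup J)\setminus R$. These sets are disjoint, their union contains $D$, and
\begin{equation}\label{eq:size}
|R^+|=k+|F\setminus R|,\qquad |R^-|=k+|E\cap R|.
\end{equation}

\begin{dfn}
A set $R$ is \emph{standard} if the circle can be cut into arcs $M^\uparrow,U,M^\downarrow,V$, in clockwise order, such that
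\begin{itemize}
\item $U$ misses $R^-$ and $V$ misses $R^+$;
\item on each of $M^\uparrow$ and $M^\downarrow$, the elements of $R^+\cup R^-$ all belong to one block.
\end{itemize}
We call $M^\uparrow$ the \emph{rising} arc and $M^\downarrow$ the \emph{falling} arc.
\end{dfn}

By \emph{duality} we mean reflecting the circle and complementing all sets, including $I$ and $J$. It preserves weak separation, blocks, admissibility, final segments, and rising and falling arcs. It exchanges $E$ with $F$ and $R^+$ with $R^-$. The following lemma extends \cite[Lemma 7.1]{FG} to all pairs.

\begin{lemma}\label{lem:types}
Let $R\in\A$ be non-standard. Then, up to duality, one of the following holds:
\begin{enumerate}
\item[(a)] $R^+\subset P\cup Q$ for opposite non-adjacent blocks $P,Q$;
\item[(b)] $R^+\subset P_{<v}\cup Q_{>v}$ for a block $P$, the block $Q$ following it, and some $v\in F\setminus R$.
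\end{enumerate}
Case {\rm(b)} violates {\rm(C3)}.
\end{lemma}

\begin{proof}
Cut the circle into an arc $U_I$ on which $I\subset R$ and an arc $V_I$ on which $R\subset I$. Define $U_J,V_J$ in the same way, making the four cuts at distinct points of the continuous circle outside $[n]$. They divide the circle into four arcs. An arc inside $U_I\cap U_J$ misses $R^-$, and an arc inside $V_I\cap V_J$ misses $R^+$. Call the other arcs \emph{mixed}. On an arc inside $U_I\cap V_J$ we have $I\subset R\subset J$, so its elements from $R^+\cup R^-$ lie in $J\setminus I$, hence in one block. The case of $V_I\cap U_J$ is symmetric.

Mixed and unmixed arcs alternate. As $R$ is not standard, the two unmixed arcs are of the same kind, and by duality we may assume that they lie in $V_I\cap V_J$. The mixed arcs are then $U_I$ and $U_J$, so $R^+\subset P\cup Q$ for opposite blocks $P,Q$. By \eqref{eq:size}, $R$ meets both.

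Suppose that $Q$ follows $P$. If some $v\in F\setminus R$ lies between the last element of $R\cap P$ and the first element of $R\cap Q$, then (b) holds. Otherwise $R$ is standard with $U=\emptyset$: let $M^\uparrow$ run from the first element of $R\cap P$ to the end of $P$, and let $M^\downarrow$ continue to the last element of $R\cap Q$. Finally, in case (b) we have $|R^+|>k$ by \eqref{eq:size}.
\end{proof}

A plain set is standard exactly when it has the profile of an interval of $k$ consecutive elements of $D$. In one direction, push the elements of the set to the end of the rising arc and to the beginning of the falling arc. In the other, the interval starts and ends in different blocks, and the arcs spanned by these blocks serve as $M^\uparrow$ and $M^\downarrow$.

There are at least four blocks, all of size less than $k$, so the profile determines the interval. We say that the plain standard set \emph{starts} and \emph{ends} in the same blocks as its interval. Each $\K_\prec$ contains exactly $2k$ standard sets, and we denote their collection by $\St_\prec$.

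\begin{lemma}\label{lem:tight}
Assume {\rm(C1)}. The sets described in Lemma~\ref{lem:types}{\rm(a)} and their duals are the $2h$ \emph{tight sets}
\[Y_{PQ}=F\cup P\cup Q,\qquad Y'_{PQ}=F\cup\big(D\setminus(P\cup Q)\big),\]
where $\{P,Q\}$ is a tight pair. They are non-standard members of $\A$ and of every $\K_\prec$. The only crossing pairs among them are the pairs $Y_{PQ},Y'_{PQ}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:size}. Tight sets do not have interval profiles, and $Y_{PQ}$ crosses $Y'_{PQ}$. If $X,Y$ are plain and $X\setminus Y$ is a block, then $X\parallel Y$. This shows that tight sets lie in $\A$.

A tight pair can exist only if there are at least six blocks, so any two tight pairs share a block. For tight pairs $\{P,Q\}\neq\{P,Q'\}$, the differences $Y_{PQ}\setminus Y_{PQ'}=Q$, $Y_{PQ}\setminus Y'_{PQ'}=P$ and $Y'_{PQ}\setminus Y'_{PQ'}=Q'$ are blocks.
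\end{proof}

\section{Ordering the blocks}\label{sec:order}

Fix rising and falling arcs for each standard set. For plain sets, use the arcs spanned by the blocks in which they start and end.

\begin{dfn}
An \emph{inversion} of a standard set $R$ is a pair $(a,b)$ with $a\in R^+$ and $b\in R^-$ such that either both lie in $M^\uparrow$ and $a<b$, or both lie in $M^\downarrow$ and $b<a$. In either case $a$ and $b$ belong to the same block. We say that $R$ \emph{agrees} with a block order $\prec$ if $a\prec b$ for all its inversions $(a,b)$.
\end{dfn}

\begin{lemma}\label{lem:agree}
If a standard set $R$ agrees with $\prec$, then $R\parallel\K_\prec$. In particular, $\St_\prec\parallel\K_\prec$ and $\St_\prec\subset\A$.
\end{lemma}

\begin{proof}
Let $X\in\K_\prec$. Then $R\setminus X\subset R^+$ and $X\setminus R\subset R^-$. So $U$ misses $X\setminus R$ and $V$ misses $R\setminus X$. If $a\in R\setminus X$ and $b\in X\setminus R$ lie in one block, then $b\prec a$, so $(a,b)$ is not an inversion. Hence $X\setminus R$ precedes $R\setminus X$ on the rising arc and follows it on the falling arc. Thus $R\parallel X$. The members of $\St_\prec$ agree with $\prec$ because they meet each block in a $\prec$-initial segment.
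\end{proof}

Two standard sets \emph{conflict} if one has an inversion $(a,b)$ and the other has the inversion $(b,a)$.

\begin{lemma}\label{lem:conflict}
Let $R,T$ be weakly separated standard sets. Suppose that $a<b$ lie in a block $P$, that $(a,b)$ is an inversion of $R$, and that $(b,a)$ is an inversion of $T$. Then, up to duality, the block $Q$ following $P$ satisfies
\begin{equation}\label{eq:conflict}
R^+\cup T^-\subset (P\cup Q)\setminus\{b\},\qquad R\setminus T\subset\{x\in P:x<b\}.
\end{equation}
Consequently $2k\le p+q-1+|R\setminus T|\le 2p+q-2$. In particular, under {\rm(C2)} weakly separated standard sets never conflict.
\end{lemma}

\begin{proof}
Cut the circle into an arc $\Omega\ni b$ on which $R\subset T$ and an arc $\Omega'\ni a$ on which $T\subset R$. One cut lies between $a$ and $b$. Read $[n]$ clockwise from this cut, so that $\Omega$ comes first. Either the block following $P$ lies in $\Omega$, or the block preceding $P$ lies in $\Omega'$. By duality we may assume that $Q\subset\Omega$.

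The reading begins in the rising arc of $R$ and in the falling arc of $T$. So, outside $P$, the elements of $R^+\cup R^-$ are met in the order $U,M^\downarrow,V$, and those of $T^+\cup T^-$ in the order $V,M^\uparrow,U$. This gives:
\begin{itemize}
\item[$(*)$] Let $x,y\notin P$, with $x$ before $y$. If $x\in R^-$ and $y\in R^+$, or if $x\in T^+$ and $y\in T^-$, then $x$ and $y$ lie in the same block.
\end{itemize}

By \eqref{eq:size}, $R^+\not\subset P$. If $R^+$ missed $\Omega\setminus P$, then $Q\subset R^-$ would be followed by an element of $R^+\setminus P$, contrary to $(*)$. So $R^+$ meets $\Omega\setminus P$. For the same reason, so does $T^-$.

Take $x\in R^+$ and $y\in T^-$ in $\Omega\setminus P$. Since $R\subset T$ on $\Omega$, we have $x\in R^+\cap T^+$ and $y\in R^-\cap T^-$. Whichever comes first, $(*)$ puts them in the same block. Hence the part of $R^+\cup T^-$ in $\Omega\setminus P$ lies in a single block. That block is $Q$, since otherwise $Q\subset R^-$ would again be followed by an element of $R^+\setminus P$.

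Now $Q$ contains the element $y$ of $R^-$ and the element $x$ of $T^+$. By $(*)$, no element of $(R^+\cup T^-)\setminus P$ comes after $Q$. As $b\in T\setminus R$, the first inclusion in \eqref{eq:conflict} follows. The second holds because $R\setminus T$ lies in $R^+\cup T^-$ and misses $\Omega$. Finally,
\[2k\le|R^+|+|T^-|=|R^+\cup T^-|+|R^+\cap T^-|\le p+q-1+|R\setminus T|.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:order}
If no two members of a collection of standard sets conflict, then they all agree with one block order $\prec$. It can be chosen to be the reverse order on every run of consecutive elements of a block that all the members meet in final segments.
\end{lemma}

\begin{proof}
Work in one block. For $a<b$, write $a\to b$ if $(a,b)$ is an inversion of some member. Put $a\prec b$ if there is a chain $a\to\dots\to b$, and $b\prec a$ otherwise.

Let $a<b<c$. If $a\prec b\prec c$, then $a\prec c$ by concatenation. If $a\to c$ is witnessed by $R$, then $a\to b$ when $b\notin R$, and $b\to c$ when $b\in R$. So any chain from $a$ to $c$ yields a chain from $a$ to $b$ or one from $b$ to $c$. Thus $\prec$ has no cycle of length three, and is a linear order.

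Inversions on rising arcs are respected by construction. Let $(b,a)$ be an inversion of a member $T$, with $a<b$. A chain from $a\notin T$ to $b\in T$ would lie in the falling arc of $T$ and contain a step $x\to y$ with $x\notin T$, $y\in T$. This would be a conflict, so $b\prec a$. Lastly, there is no arrow inside a run that all members meet in final segments.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the pure case}\label{sec:suff}

\begin{prop}\label{prop:count}
Assume {\rm(C1)}. Let $\W$ be maximal in $\A$, and suppose that $(\W\setminus\K_\prec)\parallel\K_\prec$ for some block order $\prec$. Then $\W\cap\K_\prec$ consists of $\St_\prec$ and one tight set for each tight pair, and $|\W|$ is given by \eqref{eq:rank}.
\end{prop}

\begin{proof}
Put $\W_0=\W\setminus\K_\prec$ and $\W_1=\W\cap\K_\prec$. By hypothesis, $\W_1$ is maximal in $\A\cap\K_\prec$. The sets of Lemma~\ref{lem:types}(b) and their duals are not plain, so this domain consists of $\St_\prec$ and the tight sets. Lemmas~\ref{lem:tight} and~\ref{lem:agree} give the description of $\W_1$, and $|\W_1|=2k+h$.

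Extend $\W_1$ to a maximal collection $\V$ in $\K_\prec$, and extend $\W_0\cup\V$ to a maximal collection $\C$ in $\binom{[n]}m$. By Lemma~\ref{lem:K}, the members of $\C\setminus\V$ lie outside $\K_\prec$ and are weakly separated from $I$ and $J$. They are also weakly separated from $\W\subset\C$. Therefore $\C\setminus\V=\W_0$, and
\[|\W_0|=m(n-m)+1-\Big(k^2+1-\sum_i\tbinom{p_i}2\Big).\qedhere\]
\end{proof}

Now let $I,J$ be admissible and let $\W$ be maximal in $\A$. By Lemmas~\ref{lem:conflict} and~\ref{lem:order}, the standard members of $\W$ agree with a block order $\prec$. By Lemma~\ref{lem:agree}, they are weakly separated from $\K_\prec$. By Lemmas~\ref{lem:types} and~\ref{lem:tight}, the other members are tight sets, which lie in $\K_\prec$. So Proposition~\ref{prop:count} applies, and $\A$ is pure of rank \eqref{eq:rank}.\qed

\section{Proof of Theorem~\ref{thm:main}: the non-pure case}\label{sec:nec}

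\subsection{Plan of the proof}
For the first of (C1), (C2), (C3) that fails, we find a domain $\LL_\prec$ containing $I$ and $J$ for which $\A\cap\LL_\prec$ is not pure. Lemmas~\ref{lem:restrict} and~\ref{lem:L} then show that $\A$ is not pure. In each case we exhibit a maximal collection from which a few sets can be removed and more added.

All members of $\LL_\prec$ agree outside $H$, so we delete the elements outside $H$ and work with the smaller pair. In the first two cases $H=D$ and the arcs are the blocks.

\subsection{Failure of (C1)}
Let $P$ be either block of a pair violating (C1). Such a pair is opposite, so $u\ge3$. Let $Q$ be a largest block that is opposite and non-adjacent to $P$. The circle reads $P,A,Q,B$, where $|A|,|B|\ge2$. Put $s=k-q$, so that $2\le s\le p-1$. Let $K$ consist of the last $s-2$ elements of $P$, and let $x<y<z$ be the three elements just before $K$.

Let $\prec$ be the reverse order on each block, except that $x\prec y\prec z$. A member of $\LL_\prec$ meets every block in a final segment, except that it may meet $P$ in $K\cup Z$ for any $Z\subset\{x,y,z\}$. For $|Z|=2$ put $R_Z=K\cup Z\cup Q$. These three sets lie in $\A\cap\LL_\prec$ and are pairwise weakly separated. Let $\W$ be a maximal collection in $\A\cap\LL_\prec$ containing them.

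For $w\in\{x,y,z\}$, let $L_w$ and $T_w$ be the standard members of $\LL_\prec$ that meet $P$ in $Kw$ and that start and end in $P$, respectively. Each has $q+1$ elements outside $P$. So neither contains $Q$, while $L_w$ meets $A$ and $T_w$ meets $B$. It follows that
\begin{equation}\label{eq:cross}
L_x\text{ crosses }R_{yz},\qquad L_y\text{ and }T_y\text{ cross }R_{xz},\qquad T_z\text{ crosses }R_{xy}.
\end{equation}
In particular $L_y,T_y\notin\W$. We claim that $(\W\setminus\{R_{xz}\})\cup\{L_y,T_y\}$ is weakly separated, which proves non-purity. Let $X$ be one of its members.

\emph{Case 1: $X\cap P$ contains $Ky$ or is contained in it.} Then $X,L_y,T_y$ lie in a common $\K_{\prec'}$, and Lemma~\ref{lem:agree} gives $X\parallel L_y,T_y$.

\emph{Case 2: $X\cap P=Kxz$.} As $X\ne R_{xz}$, the set $X$ misses an element of $Q$ and meets $A\cup B$. It crosses $R_{yz}$ if it meets $A$, and $R_{xy}$ if it meets $B$. So this case does not occur.

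\emph{Case 3: $X\cap P$ is $Kx$ or $Kz$.} Suppose that $X$ is non-standard. By Lemma~\ref{lem:types}, $X$ or its complement lies in $P\cup Q'$ for a block $Q'$ opposite and non-adjacent to $P$. The former is impossible, since $s-1+q'<k$. The latter gives $k\le p-s+1+q'$, that is, $p+q+q'\ge2k-1$. There are at least six blocks, so $Q'=Q$. Then $X$ contains $A\cup B$ and misses $y$ and an element of $Q$. So $X$ crosses $R_{xy}$, a contradiction.

Thus $X$ is standard, and by \eqref{eq:cross} it is $L_z$ or $T_x$. Let $\prec'$ be the reverse order with $y$ and $z$ interchanged. The set $L_z$ has no inversions in $P$. The inversions $(a,b)$ of $T_x$ in $P$ have $a\in K$, or $a=x$ and $b<x$. So both sets agree with $\prec'$. Since $L_y,T_y\in\K_{\prec'}$, Lemma~\ref{lem:agree} proves the claim.

\subsection{Failure of (C2)}
Assume (C1). By duality we may suppose that $Q$ follows $P$ and that
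\[2p+q>2k+\nu\]
with $\nu=1$. We allow any $\nu\ge1$, for use in Section~\ref{sec:LZ}. Put $B=D\setminus(P\cup Q)$ and $\beta=|B|$. Then $\beta\ge2$ and $\nu+\beta\le p-1$.

Let $z$ be the $\nu$th element from the end of $P$, and let $P'$ be the part of $P$ before $z$. Let $\prec$ be the reverse order on each block, except that $z$ is made the $\prec$-last element of $P$. A member of $\LL_\prec$ meets $P$ in a $\prec$-initial segment or in a final segment.

For $\nu\le s\le p-1$, let $L_s$ be the member of $\St_\prec$ that starts in $P$ and has $s$ elements there. Let $T_s$ be the standard member of $\LL_\prec$ that ends in $P$ and meets it in the final segment of size $s$. Then $z\in T_t\setminus L_s$, and
\begin{align*}
|L_s\cap P'|&=s-\nu+1,& |L_s\cap Q|&=\min(q,k-s),\\
|T_t\cap P'|&=t-\nu,& |T_t\cap Q|&=\max(0,k-t-\beta)<q .
\end{align*}
If $t\le s<t+\beta$, then $L_s\setminus T_t$ meets both $P'$ and $Q$. Comparing sizes, $T_t\setminus L_s$ meets $B$. So $L_s$ and $T_t$ cross. If $s\ge\nu+\beta$, then $L_s\setminus T_\nu$ lies in the arc $P'$, which $T_\nu$ misses. So $L_s\parallel T_\nu$.

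Let $\W$ be maximal in $\A\cap\LL_\prec$ and contain $T_\nu$ and all $L_s$ with $s\ge\nu+\beta$. It contains no $T_t$ with $t>\nu$, because $T_t$ crosses $L_{\max(t,\nu+\beta)}$. It contains neither $L_\nu$ nor $L_{\nu+1}$, because they cross $T_\nu$.

Tight sets lie in $\K_\prec$. So a member of $\W\setminus\{T_\nu\}$ outside $\K_\prec$ is standard, starts in $P$, and meets $P$ in a final segment. It has no inversions in $P$, and hence agrees with $\prec$. By Lemma~\ref{lem:agree}, $(\W\setminus\{T_\nu\})\cup\{L_\nu,L_{\nu+1}\}$ is weakly separated, and it is larger than $\W$.

\subsection{Failure of (C3)}\label{sec:C3}
Assume (C1) and (C2). Suppose that $P'=P_{<v}$ and $Q'=Q_{>v}$ satisfy
\[r:=|P'|+|Q'|-k\ge1.\]
By duality we may assume that $v\in F$. Take $H=D\cup\{v\}$, so that $m'=k+1$. As arcs, take $\{v\}$ and the blocks, splitting a block in two if $v$ lies between two of its elements. Let $\LL$ be the domain given by the reverse order on each arc.

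For $k+1-|Q'|\le j\le|P'|$, let $R_j$ consist of the last $j$ elements of $P'$ and the last $k+1-j$ elements of $Q'$. These $r$ sets lie in $\A\cap\LL$ and are pairwise weakly separated. Let $\W$ be a maximal collection in $\A\cap\LL$ containing them.

Every non-standard member of $\W$ is tight or is one of the $R_j$. Indeed, in Lemma~\ref{lem:types}(b) the neutral element must be $v$. For a pair of blocks other than $P,Q$, the set appearing there is disjoint from $P'\cup Q'$, so it has fewer than $k$ elements.

By Lemmas~\ref{lem:conflict} and~\ref{lem:order}, the standard members of $\W$ agree with a block order $\prec$ that is reverse on each arc. Then $\K_\prec\subset\LL$. By Lemma~\ref{lem:agree}, removing all the $R_j$ from $\W$ and adding $\St_\prec$ gives a weakly separated collection in $\A\cap\LL$. It remains to find $r+1$ members of $\St_\prec$ outside $\W$.

We have $P'=P$ or $Q'=Q$. The count below is symmetric in the two blocks, so let $Q'=Q$. Put $B=D\setminus(P\cup Q)$ and $e=p+q-k$, so that $r\le e<\min(p,q)$. For $0\le t\le r$, let $S_t\in\St_\prec$ be the set that contains $B$ and has $t$ elements in $P$ and $e-t$ in $Q$. Take $j=k-q+\max(t,1)$. Then $R_j$ is defined, $j>t$, and $k+1-j\ge q-t>e-t$. So $R_j\setminus S_t$ meets both $P'$ and $Q'$, while $S_t\setminus R_j$ contains $v$ and $B$. These sets cross, so $S_0,\dots,S_r\notin\W$. This completes the proof of Theorem~\ref{thm:main}.\qed

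\begin{proof}[Proof of Proposition~\ref{prop:abrupt}]
Let $P,Q$ be the two long blocks, and put $R_x=(P\cup Q)\setminus\{x\}$ for $x\in P\cup Q$. These $k+1$ sets and the $2k$ cyclic intervals form a weakly separated collection in $\A$. We show that it is maximal.

By Lemma~\ref{lem:types}, any other non-standard member of $\A$ is the complement of some $R_x$, and it crosses $R_x$. A standard set $X$ that is not an interval has an inversion $(a,b)$. By symmetry, assume that $X$ starts in $P$ and that $a<b$ lie in $P$. Then $X$ has at most $2p-2$ elements outside $P$. So it contains the element following $P$ and misses an element of $Q$, and therefore crosses $R_a$.

For the large collection, take $\V$ and $\C$ as in Lemma~\ref{lem:K}. Then $(\C\setminus\V)\cup\St_\prec\subset\A$ is weakly separated and has size $2\binom p2+2k=(k^2-1)/4+2k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mut}}\label{sec:mut}

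We use two results of Oh and Speyer \cite[Theorem 1.2 and Lemma 5.1]{OS}.
\begin{itemize}
\item Two maximal collections in $\binom{[n]}m$ that contain a collection $\V$ are connected by square moves through collections containing $\V$.
\item If $a,b,c,d\notin S$ are cyclically ordered, then a set weakly separated from $Sac$ and $Sbd$ is weakly separated from $Sab,Sbc,Scd$ and $Sda$.
\end{itemize}

\subsection{Types}
By Section~\ref{sec:suff}, the standard members of a maximal $\W\subset\A$ agree with a block order $\prec$, and $\W$ contains $\St_\prec$ and one tight set for each tight pair. Call $\prec$ together with this choice of tight sets the \emph{type} of $\W$. We first check that $\prec$ is unique.

If $\prec$ and $\prec'$ differ, then in some block $P$ their initial segments of some size $s$ differ. Take $a$ in the first segment only and $b$ in the second only. Exchanging the two orders if necessary, assume $a<b$. Let $L\in\St_\prec$ start in $P$ and let $T\in\St_{\prec'}$ end in $P$, both having $s$ elements in $P$. These sets conflict, so they cross by Lemma~\ref{lem:conflict}. Hence the type is well defined. All $2^h\prod_ip_i!$ types occur, since $\St_\prec$ together with any choice of tight sets extends to a maximal collection.

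Moreover, $|L\setminus T|\ge3$. To see this, let $Z$ be a union of consecutive blocks immediately following $P$, with $2\le|Z|\le2k-p-2$. If $u\ge3$, two blocks will do. If $u=2$, the two neighbours of $P$ have total size $k\ge3$, so one or two blocks will do. Then
\[|L\cap Z|-|T\cap Z|=\min\big(|Z|,\ k-s,\ k-p+s,\ 2k-p-|Z|\big)\ge2,\]
and in addition $a\in L\setminus T$. Also $|Y_{PQ}\setminus Y'_{PQ}|=k\ge3$ for a tight pair. So collections of different types contain crossing sets that differ by at least three exchanged elements. They cannot be related by a square move.

Conversely, let $\W,\W'$ have the same type, with common part $\W_1$ in $\K_\prec$. Extend $\W_1$ to a maximal $\V$ in $\K_\prec$. By the proof of Proposition~\ref{prop:count}, $\W\cup\V$ and $\W'\cup\V$ are maximal in $\binom{[n]}m$. Connect them by square moves through collections $\C\supset\V$. By Lemma~\ref{lem:K} and a count of sizes, each $(\C\setminus\V)\cup\W_1$ is maximal in $\A$. The two sets exchanged by a move lie in $\A$, so the four surrounding sets do too. By maximality they belong to $(\C\setminus\V)\cup\W_1$. Thus $\W$ and $\W'$ are connected by square moves within $\A$, and the classes are exactly the types.

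\subsection{Flips}
Exchanging $Y_{PQ}$ and $Y'_{PQ}$ is a flip, by Lemmas~\ref{lem:tight} and~\ref{lem:agree}. It remains to connect orders $\prec,\prec'$ that differ by interchanging two consecutive elements $a\prec b$ of a block $P$. We may assume $a<b$. The argument is modelled on \cite[Proposition 2]{DKK13}.

In passing from $\St_\prec$ to $\St_{\prec'}$, a set $L_a$ starting in $P$ and a set $T_a$ ending in $P$ are replaced by sets $L_b,T_b$, which have $b$ in place of $a$. The set $L_b$ also agrees with $\prec$. So there is a maximal $\W$ containing $\St_\prec\cup\{L_b\}$.

Suppose that a standard $X\in\W\setminus\{L_a\}$ has the inversion $(a,b)$. Choose $c\in X\setminus L_a$ and $d\in L_a\setminus X$.
\begin{itemize}
\item If $c$ preceded $b$ on the rising arc of $X$, then $c\prec b$, and so $c\in L_a$.
\item If $d$ followed $a$ on that arc, then $a\prec d$, and so $d\notin L_a$.
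\item If $d$ preceded $c$ on the falling arc, then $c\prec d$, and so $c\in L_a$.
\end{itemize}
All three are impossible. Since $c\notin V$ and $d\notin U$, the elements $a,b,c,d$ are cyclically ordered. Then $X$ crosses $L_b$, a contradiction.

So all standard members of $\W\setminus\{L_a\}$ agree with $\prec'$. By Lemma~\ref{lem:agree}, replacing $L_a$ with $T_b$ is a flip, and the result contains $\St_{\prec'}$.\qed

\section{Sets of different sizes}\label{sec:LZ}

For $X\subset[n]$ put $\widehat X=X\cup\{n+|X|+1,\dots,2n\}\in\binom{[2n]}n$. Two subsets $X,Y\subset[n]$ are weakly separated in the sense of \cite{LZ} exactly when $\widehat X\parallel\widehat Y$; see \cite{OPS}. The domain $2^{[n]}$ is pure of rank $\binom{n+1}2+1$ \cite{DKK10,OPS}.

Let $I,J\subset[n]$ be sets of any sizes that are not weakly separated. Form the blocks of $\widehat I,\widehat J$, and put $G=\{n+1,\dots,2n\}$ and $\delta=\big||I|-|J|\big|$. Consider the following weaker conditions.
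\begin{itemize}
\item[(C2$'$)] Condition (C2) holds, with $2k+1$ replaced by $2k+\delta$ whenever the end of $P$ facing $Q$ lies in $G$.
\item[(C3$'$)] Condition (C3) holds, with elements of $G$ left uncounted whenever $v\in G$.
\end{itemize}

\begin{thm}\label{thm:LZ}
The domain of all subsets of $[n]$ weakly separated from $I$ and $J$ is pure if and only if $\widehat I,\widehat J$ satisfy {\rm(C1)}, {\rm(C2$'$)} and {\rm(C3$'$)}. Its rank is then $\binom{n+1}2-k^2+2k+\sum_i\binom{p_i}2+h$.
\end{thm}

\begin{proof}
The domain is identified with $\A\cap\D$, where $\A=\A_{\widehat I,\widehat J}$ and $\D$ consists of the sets meeting $G$ in a final segment. By Lemma~\ref{lem:L}, $\D$ is the interior of a necklace. The arc $G$ consists of a nonempty part in $E$, then a run $\Pi$ of $\delta$ elements of one block, then a nonempty part in $F$. Duality preserves this situation. We begin with two observations.

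\emph{Under {\rm(C3$'$)}, no member of $\D$ falls under Lemma~\ref{lem:types}{\rm(b)}.} Indeed, if $v\in F\cap G$ is not in $R$, then $R$ misses $\Pi$, so $R^+$ misses $G$.

\emph{Under {\rm(C2$'$)}, weakly separated standard sets that meet $\Pi$ in final segments do not conflict.} Apply Lemma~\ref{lem:conflict}. The only new case is that $\Pi$ is a nonempty final segment of $P$. Then $R\setminus T$ misses $\Pi$. This follows from \eqref{eq:conflict} if $b\notin\Pi$, and from the nestedness of $R\cap\Pi$ and $T\cap\Pi$ if $b\in\Pi$. So $2k\le p+q-1+p-\delta$, contrary to (C2$'$).

Assume the three conditions, and let $\W$ be maximal in $\A\cap\D$. By the observations and Lemma~\ref{lem:order}, each member of $\W$ is tight or agrees with a fixed block order $\prec$ that is reverse on $\Pi$. Thus $\K_\prec\subset\D$. Lemma~\ref{lem:restrict} gives a collection $\OO\parallel\D$ of size $\binom n2$ such that $\W\cup\OO$ is maximal in $\A$. Proposition~\ref{prop:count} applies to $\W\cup\OO$ and gives the stated size of $\W$.

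For the converse, by Lemma~\ref{lem:restrict} it suffices to carry out the constructions of Section~\ref{sec:nec} inside $\D$. If (C1) fails, take for $P$ a block of the violating pair that misses $G$. If (C1) holds and (C2$'$) fails, take $\nu=\delta$ when the last element of $P$ is in $G$, and $\nu=1$ otherwise. In each case the order used is reverse on $\Pi$, so $\LL_\prec\subset\D$.

Suppose that only (C3$'$) fails. In Section~\ref{sec:C3}, condition (C2) served only to exclude conflicts, and the second observation does this now. If the failure is at $v\notin G$, then $\Pi$ lies in one arc, so $\LL\subset\D$ and the argument is otherwise unchanged.

If the failure is at $v\in G$, then $G$ lies between an element of $P$ and an element of $Q$, and the count in (C3$'$) is the same for all neutral elements of $G$. So we may let $v$ be the first element of $F\cap G$. Put $P'=P_{<v}\setminus G$ and $Q'=Q_{>v}\setminus G$. As arcs, take $\Pi\cup\{v\}$ and the pieces into which $G$ and the block boundaries cut $D\setminus\Pi$. Then $\widehat I,\widehat J\in\LL\subset\D$, and every member of $\LL$ that misses $v$ misses $\Pi$. So the non-standard members of $\A\cap\LL$ are again tight sets or sets $R_j$. We still have $P'=P$ or $Q'=Q$, and the rest of Section~\ref{sec:C3} applies as written.
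\end{proof}

\begin{thebibliography}{DKK17}

\bibitem[DKK10]{DKK10} V.~Danilov, A.~Karzanov and G.~Koshevoy, \emph{On maximal weakly separated set-systems}, J. Algebraic Combin. 32 (2010), 497--531.

\bibitem[DKK13]{DKK13} V.~Danilov, A.~Karzanov and G.~Koshevoy, \emph{The purity of set-systems related to Grassmann necklaces}, arXiv:1312.3121.

\bibitem[DKK17]{DKK17} V.~Danilov, A.~Karzanov and G.~Koshevoy, \emph{Combined tilings and separated set-systems}, Selecta Math. 23 (2017); arXiv:1401.6418.

\bibitem[FG]{FG} M.~Farber and P.~Galashin, \emph{Weak separation, pure domains and cluster distance}, Selecta Math. 24 (2018); arXiv:1612.05387. Numbering follows the arXiv version.

\bibitem[GP]{GP} P.~Galashin and A.~Postnikov, \emph{Purity and separation for oriented matroids}, arXiv:1708.01329.

\bibitem[K]{Karpman} R.~Karpman, \emph{The purity conjecture in type $C$}, arXiv:1907.08275.

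\bibitem[LZ]{LZ} B.~Leclerc and A.~Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85--108.

\bibitem[OPS]{OPS} S.~Oh, A.~Postnikov and D.~Speyer, \emph{Weak separation and plabic graphs}, Proc. London Math. Soc. 110 (2015), 721--754; arXiv:1109.4434.

\bibitem[OS]{OS} S.~Oh and D.~Speyer, \emph{Links in the complex of weakly separated collections}, Electron. J. Combin. 24 (2017); arXiv:1405.5191.

\bibitem[S]{Scott} J.~Scott, \emph{Quasi-commuting families of quantum minors}, J. Algebra 290 (2005), 204--220.

\end{thebibliography}

\end{document}
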